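\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ket}[1]{|#1\rangle\!\rangle}
\newcommand{\bra}[1]{\langle\!\langle#1|}
\newcommand{\bk}[2]{\langle\!\langle#1\,|\,#2\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Commuting Proper Actions]{An Ornstein--Weiss Theorem for Commuting
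Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two countably infinite exact groups have commuting proper cocompact
actions on $\cO_2\otimes\cK$, and any two countably infinite amenable groups
have such actions, preserving a trace, on a simple AF algebra. Properness is
meant in the sense of Exel and Meyer, with one dense subalgebra serving for
both actions. The converses also hold, so these results characterize
exactness and amenability.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric imprimitivity theorem turns commuting proper actions of two
groups $H$ and $K$ into a Morita equivalence. In the theorem of Green and
Rieffel \cite{rie82} the groups act on a locally compact space $P$. Using
Rieffel's generalized fixed-point algebras \cite{rie90}, an Huef, Raeburn and
Williams \cite{hrw} replaced $P$ by a $C^*$-algebra $C$. If $\tau:H\to\Aut C$
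and $\sigma:K\to\Aut C$ commute, and are proper and saturated with respect to
the same dense subalgebra, then under a continuity hypothesis
$C^\tau\rtimes_rK$ is Morita equivalent to $C^\sigma\rtimes_rH$. Their
examples all come from an equivariant homomorphism $C_0(P)\to M(C)$, and they
close by observing that the principal known proper actions all have an
underlying space of this kind. So one would like to know how much larger the
noncommutative theory really is.

This question has a sharp form when the quotients are compact. Gromov showed
that two groups have commuting proper cocompact actions on a locally compact
space exactly when they are coarsely equivalent \cite[0.2.$C_2'$]{gro} (see
also \cite{br,li}). Thus $\Z$ can be coupled in this way only with virtually
cyclic groups. On measure spaces the answer is very different: by the theorem
of Ornstein and Weiss \cite{ow}, the groups which are measure equivalent to
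$\Z$ are the infinite amenable groups \cite{fur}. Ishan, Peterson and Ruth
introduced couplings on semifinite von Neumann algebras, and proved that this
does not enlarge the class of $\Z$ \cite{ipr}; see also \cite{iw}. For
$C^*$-algebras, the closest result we know concerns a single action.
Banerjee and Meyer showed that a proper cocompact action gives $C$ a
noncommutative coarse structure equivalent to that of the group \cite{bm}.
This might suggest that Gromov's rigidity survives.

Here we show that it disappears completely, and determine which countable
groups can be coupled with $\Z$ on a $C^*$-algebra. By a \emph{coupling} we
mean commuting actions which are proper and saturated with respect to the
same dense subalgebra, and whose generalized fixed-point algebras are unital
(Definition~\ref{def-coupling}). We prove that \emph{a countable group has a
coupling with $\Z$ if and only if it is infinite and exact}. Indeed, any two
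infinite exact groups have a coupling on $\cO_2\otimes\cK$ in which one
projection is a fundamental domain for both actions
(Theorem~\ref{thm-exact}). We also prove that \emph{a countable group has a
trace-preserving coupling with $\Z$ if and only if it is infinite and
amenable}, and that any two such groups have a coupling on a simple AF
algebra (Theorem~\ref{thm-amenable}). The second result is a norm-continuous
version of the Ornstein--Weiss theorem on measure equivalence. The first
shows that exactness takes over the role of amenability when the trace is
dropped. Unless the groups are coarsely equivalent, none of these couplings
comes from an underlying space (Remark~\ref{rem-final}).

We use the definition of properness due to Exel \cite{exel} and Meyer
\cite{mey}. It asks that the inner products lie in the reduced crossed
product, whereas \cite{rie90,hrw} ask that they be integrable functions. This
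choice is forced: with integrable inner products, a finitely generated group
coupled with $\Z$ must have subexponential growth. We prove this, and the
converse halves of both theorems, in \S\ref{sec-inv}.

In \S\ref{sec-kernel} we reduce the existence of couplings to the existence
of certain positive definite kernels on $H\times K$. This step is modelled on
Gromov's passage from a quasi-isometry to the space of its translates. For
exact groups we build the kernel in \S\ref{sec-exact} by a back-and-forth
argument, in the spirit of Elliott's intertwinings. Each step uses Halmos's
unitary dilation and a uniform version of the fact that isometries are strong
limits of unitaries. No trace survives this procedure, so in
\S\ref{sec-amenable} we give a different construction for amenable groups. We
smooth the boundaries of a hierarchy of tilings by slow rotations, an idea
which goes back to Berg \cite{berg}, and use the familiar Clifford relations
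to turn the resulting unit vectors into unitaries. The combinatorial part of
that argument is in an appendix.

\section{Couplings and Their Invariants}\label{sec-inv}

Groups are countable and discrete, and carry proper left-invariant metrics.
Tensor products are minimal. Every metric space $X$ has bounded geometry:
the closed balls satisfy $N_X(r):=\sup_x|B_r(x)|<\infty$. A matrix indexed by
$X$ has \emph{propagation} at most $r$ if its $(x,x')$ entry is zero whenever
$d(x,x')>r$.

The space $X$ has \emph{property A} if for all $r,\epsilon>0$ there is a
positive definite scalar kernel $\kappa$ of finite propagation such that
$\kappa(x,x)=1$, and $|1-\kappa(x,x')|\le\epsilon$ for $d(x,x')\le r$.
Entrywise multiplication $T\mapsto\kappa\circ T$ is unital and completely
positive. So, given finitely many norm limits $T$ of operators of finite
propagation, we can also make each $\|\kappa\circ T-T\|$ as small as we like.
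A group is exact if and only if it has property A \cite{oza},
\cite[Chapter~5]{bo}.

Let $\tau:H\to\Aut C$ be an action. As in \cite{mey}, we realize
$C\rtimes_{\tau,r}H$ on $\ell^2(H,C)$ as the closure of the matrices
$[\tau_s(f(s^{-1}t))]_{s,t}$ with $f\in C_c(H,C)$. In particular, $C^*_r(H)$
is generated by the right regular representation $\rho$. We say that $\tau$
is \emph{proper} with respect to a dense invariant $*$-subalgebra $C_0$ if
\[
\bk ab:=[\tau_s(a)^*\tau_t(b)]_{s,t}\in C\rtimes_{\tau,r}H
\quad\text{for all $a,b\in C_0$}.
\]
(In \cite{exel,mey}, $C_0$ is then called relatively continuous.) In this
case $\ket af:=\sum_s\tau_s(a)f(s)$ defines an adjointable operator
$\ell^2(H,C)\to C$, with adjoint $\bra a$. The \emph{generalized fixed-point
algebra} $C^\tau\subset M(C)$ is the closed span of the strictly convergent
sums $\ket a\bra b=\sum_s\tau_s(ab^*)$ for $a,b\in C_0$. The action is
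\emph{saturated} if the elements $\bk ab$ span a dense subspace of
$C\rtimes_{\tau,r}H$, and then $C_0$ completes to a
$C^\tau$--$C\rtimes_{\tau,r}H$-imprimitivity bimodule \cite{mey}.

\begin{definition}\label{def-coupling}
A \emph{coupling} of $H$ and $K$ on a $C^*$-algebra $C\ne0$ consists of
commuting actions $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ and a dense
$*$-subalgebra $C_0$, such that both actions are proper and saturated with
respect to $C_0$, and both $C^\tau$ and $C^\sigma$ contain $1_{M(C)}$. The
coupling is \emph{tracial} if both actions preserve a nonzero, densely
defined, lower semicontinuous trace on $C$.
\end{definition}

Commuting free, proper and cocompact actions on a space $P$ give a coupling
with $C_0=C_c(P)$. For any coupling, $K$ acts on the
$C^\tau$--$C\rtimes_rH$-imprimitivity bimodule, because $C_0$ is
$\sigma$-invariant, and similarly for $H$. So the argument of
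\cite[\S2]{hrw} applies: by \cite{com}, both $C^\tau\rtimes_rK$ and
$C^\sigma\rtimes_rH$ are Morita equivalent to $C\rtimes_r(H\times K)$, and
hence to each other.

\begin{prop}\label{prop-inv}
Suppose that we have a coupling of $H$ and $K$.
\begin{enumerate}
\item If $H$ is finite, then so is $K$.
\item If $H$ is exact, then so is $K$.
\item If the coupling is tracial and $K$ is amenable, then so is $H$.
\item If $H=\Z$ and $\sum_j\|a^*\tau_j(b)\|<\infty$ for all $a,b\in C_0$, then
every finitely generated subgroup of $K$ has subexponential growth.
\end{enumerate}
\end{prop}

\begin{proof}
Since $1\in C^\tau$, some finite sum $\sum_i\ket{a_i}\bra{b_i}$ is
invertible, and then so is $\sum_i\ket{a_i}\bra{a_i}$. Doing the same for
$\sigma$ and rescaling, we find $a_1,\dots,a_n\in C_0$ such that
$c:=\sum_ia_ia_i^*$ satisfies
\begin{equation}\label{eq-frame}
S_\tau:=\sum_{h\in H}\tau_h(c)\ge1\quad\text{and}\quad
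S_\sigma:=\sum_{k\in K}\sigma_k(c)\ge1 .
\end{equation}
Represent $C$ faithfully and nondegenerately on $\cH$, with the action of
$H\times K$ implemented by a unitary representation $U$. Put $\cL=\cH^n$,
$\xi=(a_1\ \cdots\ a_n):\cL\to\cH$ and $\phi(g)=\xi^*U_g\xi$. The operator
$T:\ell^2(H,\cL)\to\cH$ given by $Tf=\sum_sU_s\xi f(s)$ satisfies
$TT^*=S_\tau\ge1$. Write
\begin{equation}\label{eq-ab}
\alpha(k)=[\phi(s^{-1}t,k)]_{s,t\in H},\qquad
\beta(h)=[\phi(h,s^{-1}t)]_{s,t\in K},
\end{equation}
so that $\alpha(k)=T^*U_kT$. Conjugation by $\diag(U_s^*)$ carries
$C\rtimes_{\tau,r}H$ into $C^*_r(H)\otimes\cB(\cH)$. Applying this to
$\bk{a_i}{\sigma_k(a_j)}$, and multiplying on the right by $1\otimes U_k$,
shows that $\alpha(k)\in C^*_r(H)\otimes\cB(\cL)$. Similarly
$\beta(h)\in C^*_r(K)\otimes\cB(\cL)$.

(1) If $H$ is finite, then $1\in C^\tau\subset C$. So the series for
$S_\sigma$ converges in norm, and its terms all have the same nonzero norm.

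(2) Fix a unit vector $v\in\cH$, and choose $v_k\in\ell^2(H,\cL)$ with
$\|v_k\|\le1$ and $U_kTv_k=v$. For a kernel $\kappa$ on $H$ as in the
definition of property A, put
\[
m(k,k')=\bigl\langle v_k,(\kappa\circ\alpha(k^{-1}k'))v_{k'}\bigr\rangle .
\]
This kernel is positive definite. Since
$\langle v_k,\alpha(k^{-1}k')v_{k'}\rangle=1$, we can choose $\kappa$ so that
$|1-m(k,k')|\le\epsilon$ whenever $d(k,k')\le r$. For $h\in H$, define
contractions $J_h:\ell^2(K)\to\ell^2(H)\otimes\ell^2(K,\cL)$ by
\[
J_h\delta_k=\sum_s\kappa(s,sh)\,\delta_s\otimes\delta_k\otimes v_k(sh).
\]
Only finitely many are nonzero, and $m=\sum_hJ_e^*(1\otimes\beta(h))J_h$.
The $J_h$ do not move the variable $k$, so $m$ is a positive operator which is
a norm limit of operators of finite propagation. Approximate $m^{1/2}$ by an
operator $z$ of finite propagation, and normalize the diagonal of $z^*z$.
This shows that $K$ has property A.

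(3) Let $\Tr$ be the trace. As $e$ runs through an approximate identity in
the Pedersen ideal of $C$, we have $\ket{a_ie}\to\ket{a_i}$ in norm, because
$\bk{a_i}{a_i}\in C\rtimes_rH$. The same holds for $\sigma$. So after
replacing $c$ by a multiple of $\sum_ia_ie^2a_i^*$ we still have
\eqref{eq-frame}, and $\Tr(c)<\infty$. Let $\cM$ be the semifinite von Neumann
algebra generated by $C$ in the representation defined by $\Tr$. Put
$p=S_\tau^{-1/2}cS_\tau^{-1/2}$ and $q=S_\sigma^{-1/2}cS_\sigma^{-1/2}$. Then
$\sum_h\tau_h(p)=1=\sum_k\sigma_k(q)$ and $0<\Tr(q)<\infty$.

The isometry $x\mapsto(\tau_h^{-1}(x)p^{1/2})_{h\in H}$ embeds the
representation of $H$ on $L^2(\cM)$ in a multiple of the regular
representation. Let $F$ run through a right F{\o}lner sequence in $K$, and put
$q_F=|F|^{-1/2}\sum_{k\in F}\sigma_k(q)$. For every $h\in H$, dominated
convergence gives
\[
\Tr(\tau_h(q_F)q_F)=\sum_{t\in K}\frac{|F\cap Ft^{-1}|}{|F|}
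\Tr(\tau_h(q)\sigma_t(q))\longrightarrow\Tr(q).
\]
Thus the vectors $q_F$ are almost invariant, and $H$ is amenable.

(4) Now $\alpha(k)\in\ell^1(\Z,\cB(\cL))$. By the theorem of Bochner and
Phillips \cite{bp}, for any unital Banach algebra $B$ an element of
$\ell^1(\Z,B)$ has the same spectrum there as in $C(\mathbb T,B)$. The
spectrum of $\alpha(e)=T^*T$ lies in $\{0\}\cup[1,\infty)$, so its generalized
inverse $d$ belongs to $\ell^1(\Z,\cB(\cL))$. Since $TdT^*=1$, the map
$\pi(k):=d\alpha(k)$ is multiplicative. It is bounded in operator norm, and
$\alpha(k)=\alpha(e)\pi(k)$.

Let $S\subset K$ be finite. On $\ell^2(S^\Z)$, let $V$ be the shift, and let
$P_s$ be the projection onto the sequences with zeroth term $s$. Put
$b=\sum_{s\in S}\pi(s)\otimes P_sV$. Then
$b^m=\sum\pi(s_1\cdots s_m)\otimes P_{s_1,\dots,s_m}V^m$ for nonzero, mutually
orthogonal projections $P_{s_1,\dots,s_m}$. So the powers of $b$ are bounded
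in operator norm, and the spectral radius formula in $\ell^1$ gives
\[
\sum_{j\in\Z}\max_{k\in S^m}\|\pi(k)_j\|=\|b^m\|_1\le e^{o(m)}.
\]
Hence $\mu_m(j):=\max_{k\in S^m}\|\phi(j,k)\|$ also satisfies
$\|\mu_m\|_1\le e^{o(m)}$. Choose $v\in\cL$ with $\|\xi v\|=1$, and put
$t_{j,k}=\|\phi(j,k)v\|$. Then $\sum_jt_{j,k}^2\ge1$ and
$\sum_kt_{j,k}^2\le\|S_\sigma\|$, so
\[
|S^m|\le\sum_j\sum_{k\in S^m}t_{j,k}^2
\le\|v\|\sum_j\mu_m(j)\sum_{k\in S^m}t_{j,k}
\le\|v\|\,\|\mu_m\|_1\bigl(\|S_\sigma\|\,|S^m|\bigr)^{1/2}.
\]
Thus $|S^m|\le e^{o(m)}$.
\end{proof}

\section{The Coupling Associated to a Kernel}\label{sec-kernel}

Let $D\subset\cB(\cL)$ be a separable $C^*$-algebra containing the identity
operator. For a metric space $X$, we write $\cA(X,D)$ for the norm closure in
$\cB(\ell^2(X,\cL))$ of the matrices of finite propagation whose entries form
a precompact subset of $D$. This is the tensor product of $D$ with the uniform
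Roe algebra of $X$. For a group $G$ it is
$(\ell^\infty(G)\rtimes_rG)\otimes D$.

We give $X\times Y$ the maximum metric. If $\Phi$ is a matrix indexed by
$X\times Y$, then $\Phi_{x,x'}$ denotes its $Y\times Y$ block with first
coordinates $x,x'$, and $\Phi^{y,y'}$ denotes its $X\times X$ block with
second coordinates $y,y'$. A \emph{strip} of $\Phi$ is obtained by fixing $r$
and keeping either the entries with $d(x,x')\le r$, or those with
$d(y,y')\le r$, and replacing the rest by $0$. A strip of the first kind has
norm at most $N_X(r)\sup_{d(x,x')\le r}\|\Phi_{x,x'}\|$, and similarly for the
second kind. In particular, $\cA(X\times Y,D)$ is closed under taking strips.

\begin{definition}\label{def-kernel}
A \emph{coupling kernel} for $X$ and $Y$ over $D$ is a matrix
$\Phi(z,z')=\xi_z^*\xi_{z'}$ indexed by $X\times Y$, where the $\xi_z$ are
operators from $\cL$ to a Hilbert space $\cH$, such that
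\begin{enumerate}
\item every strip of $\Phi$ belongs to $\cA(X\times Y,D)$; and
\item there exists $c>0$ such that $\xi_z^*\xi_z\ge c$ for all $z$,
$\sum_y\xi_{x,y}\xi_{x,y}^*\ge c$ for all $x$, and
$\sum_x\xi_{x,y}\xi_{x,y}^*\ge c$ for all $y$.
\end{enumerate}
A matrix $\Phi$ is \emph{normalized} if $\Phi_{x,x}=1$ and $\Phi^{y,y}=1$ for
all $x$ and $y$.
\end{definition}

A coupling kernel need not be a bounded operator. For example, if
$f:X\to Y$ is a bijective coarse equivalence, then we can take
$\cL=\cH=\mathbb C$, and let $\xi$ be the characteristic function of the graph
of $f$.

\begin{prop}\label{prop-kernel}
Suppose that $\Phi$ is a coupling kernel for groups $H$ and $K$ over $D$, and
let $G=H\times K$. Then there is a nonempty compact metrizable $G$-space
$\Omega$ with the following property. Whenever
$B:=(C(\Omega)\rtimes_rG)\otimes D$ has a unital homomorphism into a separable
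unital $C^*$-algebra $B'\neq0$, there is a coupling of $H$ and $K$ by inner
actions on a separable $C^*$-algebra $C$ which is Morita equivalent to $B'$.

If $\Phi$ is normalized, then moreover $C\cong\cK(\ell^2(H))\otimes B'$,
$C^\tau\cong C^*_r(H)\otimes B'$, $C^\sigma\cong C^*_r(K)\otimes B'$, and
there is a projection $p\in C_0$ with $\sum_h\tau_h(p)=1=\sum_k\sigma_k(p)$.
\end{prop}

\begin{proof}
Write $\cA=\cA(G,D)$. Let $U$ be the right regular representation of $G$ on
$\ell^2(G,\cH)$, and let $\xi=\diag(\xi_z):\ell^2(G,\cL)\to\ell^2(G,\cH)$. Then
$\phi(g):=\xi^*U_g\xi$ agrees with $\Phi$ in the positions $(z,zg)$ and
vanishes elsewhere. Definition~\ref{def-kernel}(2) says that
\begin{equation}\label{eq-lower}
\phi(e)\ge c,\qquad\sum_{h\in H}U_h\xi\xi^*U_h^*\ge c,\qquad
\sum_{k\in K}U_k\xi\xi^*U_k^*\ge c .
\end{equation}
Define $\alpha$ and $\beta$ by \eqref{eq-ab}. For $k\in K$, let $\Phi[k]$ agree
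with $\Phi$ in the positions $((x,y),(x',yk))$ and vanish elsewhere. By
Definition~\ref{def-kernel}(1), it belongs to $\cA$. The dual coaction is a
unital homomorphism $\delta:\cA\to C^*_r(H)\otimes\cA$ which sends
$f\rho_{(h,k)}$ to $\rho_h\otimes f\rho_{(h,k)}$ for
$f\in\ell^\infty(G)\otimes D$. Comparing entries gives
$\alpha(k)=\delta(\Phi[k])$.

Approximate $\Phi[e]$ within $c/3$ by an operator of finite propagation $R$
supported where $y=y'$. Partition $H$ into finitely many sets $H_i$ whose
distinct points are more than $R$ apart, and let $p_i\in\ell^\infty(G)$ be the
characteristic function of $H_i\times K$. Then $\sum_ip_i\Phi[e]p_i$ is within
$2c/3$ of $\phi(e)$, and so is invertible. Hence
$\sum_i(1\otimes p_i)\alpha(e)(1\otimes p_i)$ is invertible.

Choose a separable unital invariant subalgebra
$C(\Omega)\subset\ell^\infty(G)$ so large that $B$ contains the $\Phi[k]$, the
$p_i$, and their analogues with $H$ and $K$ interchanged. Then
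$\phi(G)\subset B$, each $\alpha(k)$ lies in $C^*_r(H)\otimes B$, and
$\alpha(e)$ generates that algebra as an ideal. The corresponding statements
hold for $\beta$.

Let $E_0$ be the span of the operators $U_g\xi b$ with $g\in G$ and $b\in B$.
Its closure $E$ is a Hilbert $B$-module with inner product $\eta^*\zeta$, and
$G$ acts on $E$ by the unitaries $U_g$. For $\eta\in E_0$ and
$f\in C_c(H,B)$, put $T_\eta f=\sum_sU_s\eta f(s)$. If $\eta=U_{(h,k)}\xi b$
and $\zeta=U_{(h',k')}\xi b'$, then
\begin{equation}\label{eq-gram}
[(U_s\eta)^*(U_t\zeta)]_{s,t\in H}
=(\rho_h\otimes b^*)\,\alpha(k^{-1}k')\,(\rho_{h'}^*\otimes b').
\end{equation}
It follows that $T_\eta$ extends to a bounded operator $\ell^2(H,B)\to E$. Its
adjoint is defined on the dense subspace $E_0$, so it is adjointable. The
elements \eqref{eq-gram} are the products $T_\eta^*T_\zeta$, and they span a
dense subspace of $C^*_r(H)\otimes B$. By \eqref{eq-lower}, $\xi^*\xi$ and
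$T_\xi T_\xi^*$ are invertible. All these properties, and their analogues for
$K$, pass to $E\otimes_BB'$, and we now write $E$ and $B$ for this module and
$B'$.

Take $C=\cK(E)$, let $\tau$ and $\sigma$ be the restrictions of $\Ad U$, and
let $C_0$ be the span of the rank-one operators $\eta\zeta^*$ with
$\eta,\zeta\in E_0$. This is a dense invariant $*$-subalgebra. Since $E$ is
full and countably generated, $C$ is separable and Morita equivalent to $B$.
Conjugation by $\diag(U_s^*)$ identifies $C\rtimes_{\tau,r}H$ with
$C^*_r(H)\otimes C$, and takes $\bk{\eta\eta'^*}{\zeta\zeta'^*}$ to
$(1\otimes\eta')T_\eta^*T_\zeta(1\otimes\zeta'^*)$. So $\tau$ is proper and
saturated with respect to $C_0$. The algebra $C^\tau$ is the closed span of the
operators $\sum_s\tau_s(\eta\zeta^*)=T_\eta T_\zeta^*$. It contains the
invertible element $T_\xi T_\xi^*$, and hence contains $1$. The same argument
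applies to $\sigma$.

If $\Phi$ is normalized, then $\alpha(e)=1$, and so $T_\xi$ is unitary. It
identifies $E$ with $\ell^2(H,B)$ and $C^\tau$ with $C^*_r(H)\otimes B$. The
projection $p=\xi\xi^*$ satisfies $\sum_h\tau_h(p)=T_\xi T_\xi^*=1$. By
symmetry, the corresponding statements for $K$ hold with the same $p$.
\end{proof}

\section{The Purely Infinite Coupling}\label{sec-exact}

In this section $D$ is the Cuntz algebra $\cO_2$, with generating isometries
$t_1,t_2$, and we work with general metric spaces. We call $Y$
\emph{uniformly infinite} if $\inf_y|B_r(y)|\to\infty$ as $r\to\infty$. Every
infinite group has this property.

By an \emph{$R$-orthogonal family} on a metric space we mean isometries
$s_x\in\cO_2$, taken from a finite set, such that $s_x^*s_{x'}=0$ whenever
$0<d(x,x')\le R$. Such families exist, because a graph of bounded degree has a
finite colouring.

Write $\cA=\cA(X\times Y,\cO_2)$. Let $\cA_0$ be the subalgebra of operators $v$
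with $v_{x,x'}=0$ for $x\ne x'$; we view these as families $(v_x)$ of
operators on $\ell^2(Y,\cL)$. Let $e_y:\cL\to\ell^2(Y,\cL)$ be the inclusion at
$y$. We call $\Phi\in\cA$ \emph{admissible} if it is positive and normalized.
We say that $\Phi$ is \emph{$(r,\delta)$-flat along $X$} if there is a unitary
$v\in\cA_0$ such that
\[
\|\Phi_{x,x'}-v_x^*v_{x'}\|\le\delta\quad\text{whenever $d(x,x')\le r$}.
\]
Flatness along $Y$ is defined symmetrically.

We want a kernel all of whose blocks are unitary. The key point is that we can
improve the flatness in one direction as much as we like, while hardly
changing the blocks in the other direction.

\begin{prop}\label{prop-step}
Suppose that $X$ has property A and $Y$ is uniformly infinite. Let $\Phi$ be
admissible and $(r,\delta)$-flat along $X$, where $0<\delta\le1$. Then for all
$r'\ge r$ and $\epsilon>0$ there is an admissible $\Psi$ such that
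\begin{enumerate}
\item $\Psi$ is $(r',\epsilon)$-flat along $X$;
\item $\|\Psi_{x,x'}-\Phi_{x,x'}\|\le7\sqrt\delta+\epsilon$ whenever
$d(x,x')\le r$; and
\item $\|\Psi^{y,y'}-\Phi^{y,y'}\|\le\epsilon$ for all $y,y'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a unitary witnessing flatness. Choose a kernel $\kappa$ on $X$, as in
the definition of property A, such that $|1-\kappa(x,x')|\le\epsilon/3$ for
$d(x,x')\le r'$ and $\|\kappa\circ\Phi-\Phi\|\le\epsilon/3$. Let $R\ge r'$ bound
its propagation, and put
\[
\eta=\min\bigl\{\delta,\ \epsilon/(42N_X(R))\bigr\},\qquad
\eta'=7N_X(R)\eta\le\epsilon/6 .
\]

We first factor the blocks of $\Phi$ through isometries. Let $Z\in\cA$ be an
approximation to $\Phi^{1/2}$ with precompact entries and finite propagation
$R'$. Let $(s_t)$ be an $(R+2R')$-orthogonal family on $X$, and put
$J^0_x=\sum_{t\in X}s_tZ_{t,x}$. Then $J^0\in\cA_0$, and
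$(J^0_x)^*J^0_{x'}=(Z^*Z)_{x,x'}$ for $d(x,x')\le R$. Recall that
$\Phi_{x,x}=1$. So if the approximation is good enough, then
$J:=J^0|J^0|^{-1}$ is an isometry in $\cA_0$ such that
\begin{equation}\label{eq-J}
\|J_x^*J_{x'}-\Phi_{x,x'}\|\le\eta\quad\text{for $d(x,x')\le R$}.
\end{equation}
For $d(x,x')\le r$, the isometries $V_x:=J_xv_x^*$ satisfy
$\|V_x^*V_{x'}-1\|\le2\delta$, and hence $\|V_x-V_{x'}\|\le2\sqrt\delta$. So
their unitary dilations
\[
\widehat V_x=\begin{pmatrix}V_x&1-V_xV_x^*\\0&V_x^*\end{pmatrix}
\]
satisfy $\|\widehat V_x-\widehat V_{x'}\|\le6\sqrt\delta$ for $d(x,x')\le r$.

Next we spread the second summand of this dilation thinly over $Y$. Given
$\gamma>0$, choose $R''$ such that every ball of radius $R''$ in $Y$ has at
least $\gamma^{-2}$ points. Let $(s_z)$ be a $2R''$-orthogonal family on $Y$.
Define $w$ on $\ell^2(Y,\cL)$ by
\[
w_{y,z}=|B_{R''}(z)|^{-1/2}s_z\ \text{ if $d(y,z)\le R''$},\qquad
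w_{y,z}=0\ \text{ otherwise}.
\]
Then $w$ is an isometry in $\cA(Y,\cO_2)$, and
\[
e_y^*ww^*e_y=\sum_{z\in B_{R''}(y)}|B_{R''}(z)|^{-1}s_zs_z^*\le\gamma^2 .
\]
The Cuntz relations imply that
\[
W:=\begin{pmatrix}1-ww^*+wt_1^*w^*\\ t_2^*w^*\end{pmatrix}
\]
is a unitary from $\ell^2(Y,\cL)$ onto $\ell^2(Y,\cL)\oplus\ell^2(Y,\cL)$. If
$\iota$ is the inclusion of the first summand, then
$\|(W-\iota)e_y\|\le2\|w^*e_y\|\le2\gamma$ for all $y$. Now $v$ is within $\eta$
of an element of $\cA_0$ of finite propagation, chosen independently of
$\gamma$. So for small enough $\gamma$ we have
$\|(W-\iota)v_xe_y\|\le3\eta$ for all $x$ and $y$. We fix such a $\gamma$, and
define a unitary $u\in\cA_0$ by
\[
u_x=(t_1\ \ t_2)\,\widehat V_x\,W\,v_x .
\]
Then $\|u_xe_y-t_1J_xe_y\|\le3\eta$. Using \eqref{eq-J}, and the fact that $W$
does not depend on $x$, we obtain
\begin{align}
\|e_y^*(u_x^*u_{x'}-\Phi_{x,x'})e_{y'}\|&\le7\eta
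&&\text{for $d(x,x')\le R$ and all $y,y'$,}\label{eq-entry}\\
\|u_x^*u_{x'}-v_x^*v_{x'}\|&\le6\sqrt\delta
&&\text{for $d(x,x')\le r$.}\label{eq-block}
\end{align}

Define a positive element $\Theta\in\cA$ by
$\Theta_{x,x'}=\kappa(x,x')u_x^*u_{x'}$, so that $\Theta_{x,x}=1$. By
\eqref{eq-entry}, the matrix $\Theta^{y,y'}-(\kappa\circ\Phi)^{y,y'}$ has
entries of norm at most $7\eta$, and it has propagation at most $R$. Thus
\begin{equation}\label{eq-col}
\|\Theta^{y,y'}-(\kappa\circ\Phi)^{y,y'}\|\le\eta'\quad\text{for all $y,y'$.}
\end{equation}
Let $\Delta$ be the strip of $\Theta$ where $y=y'$. Since
$(\kappa\circ\Phi)^{y,y}=1$, we have $\|\Delta-1\|\le\eta'$. Therefore
\[
\Psi:=\frac{\Theta+(1+\eta'-\Delta)}{1+\eta'}
\]
is positive, and it is normalized by construction. Every block of $\Theta$, of
either kind, has norm at most $1+\eta'$. So every block of
$\Psi-\Theta=(1+\eta'-\Delta-\eta'\Theta)/(1+\eta')$ has norm at most $3\eta'$.

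It follows that $\|\Psi_{x,x'}-u_x^*u_{x'}\|\le3\eta'+\epsilon/3\le\epsilon$
for $d(x,x')\le r'$. This gives (1), and with \eqref{eq-block} it gives (2).
Finally, \eqref{eq-col} gives
$\|\Psi^{y,y'}-\Phi^{y,y'}\|\le4\eta'+\epsilon/3\le\epsilon$.
\end{proof}

\begin{prop}\label{prop-limit}
Any two uniformly infinite metric spaces with property A have a normalized
coupling kernel over $\cO_2$.
\end{prop}

\begin{proof}
Every admissible element is $(0,1)$-flat in both directions. Start with
$\Phi^{(0)}=1$. Obtain $\Phi^{(n)}$ from $\Phi^{(n-1)}$ by applying
Proposition~\ref{prop-step} with $r'=n$ and $\epsilon=4^{-n}$, along $X$ for odd
$n$ and along $Y$ for even $n$. For $n\ge3$, items (1) and (3) show that
$\Phi^{(n-1)}$ is $(n-2,\,2\cdot4^{2-n})$-flat in the direction used at step
$n$, and we take these values for $r$ and $\delta$.

Fix $r$. By items (2) and (3), the blocks $\Phi^{(n)}_{x,x'}$ converge in norm,
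uniformly for $d(x,x')\le r$, and the same holds for blocks of the other
kind. So $\Phi^{(n)}$ converges entrywise to a normalized positive definite
kernel $\Phi$, and each strip converges in norm. Hence the strips of $\Phi$ lie
in $\cA$. By item (1), every block of $\Phi$ is a norm limit of unitaries, and
so is unitary.

Write $\Phi(z,z')=\xi_z^*\xi_{z'}$, where the ranges of the $\xi_z$ span a dense
subspace of $\cH$. The rows $\Xi_x=(\xi_{x,y})_y:\ell^2(Y,\cL)\to\cH$ are
isometries, and $\Xi_x^*\Xi_{x'}=\Phi_{x,x'}$ is unitary. So they all have the
same range, which must be $\cH$. Thus $\sum_y\xi_{x,y}\xi_{x,y}^*=1$, and
similarly $\sum_x\xi_{x,y}\xi_{x,y}^*=1$.
\end{proof}

Putting the pieces together gives our first main result.

\begin{thm}\label{thm-exact}
Let $H$ be an infinite exact group, such as $\Z$. The following are equivalent
for a countable group $K$.
\begin{enumerate}
\item $K$ is infinite and exact.
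\item There is a coupling of $H$ and $K$.
\item There is a coupling of $H$ and $K$ on $C=\cO_2\otimes\cK$, with
$C^\tau\cong C^*_r(H)\otimes\cO_2$ and $C^\sigma\cong C^*_r(K)\otimes\cO_2$, and
a projection $p\in C_0$ such that $\sum_h\tau_h(p)=1=\sum_k\sigma_k(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop-inv}.
Assume (1), and apply Proposition~\ref{prop-kernel} to the kernel of
Proposition~\ref{prop-limit}. Since $H\times K$ is exact, the algebra $B$ is
separable, unital and exact. By Kirchberg's theorem \cite{kp}, every such
algebra embeds unitally in $\cO_2$. So we can take $B'=\cO_2$.
\end{proof}

The theorem contains a two-sided form of Kirchberg's embedding theorem. With
$\phi$ as in the proof of Proposition~\ref{prop-kernel}, the maps $\alpha$ and
$\beta$ of \eqref{eq-ab} extend to embeddings
\[
C^*_r(K)\to C^*_r(H)\otimes\cO_2\quad\text{and}\quad
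C^*_r(H)\to C^*_r(K)\otimes\cO_2 ,
\]
whose Fourier coefficients are the columns and the rows of one matrix
$(\phi(h,k))$ over $\cO_2$.

\section{The Approximately Finite Coupling}\label{sec-amenable}

For amenable groups we compare both $H$ and $K$ with the group
$L=\bigoplus_{\mathbb N}\Z/2\Z$. We write $\lambda_l$ for the canonical
generators of $C^*(L)=C(\widehat L)$; they are commuting self-adjoint
unitaries. Now $D\subset\cB(\cL)$ is the CAR algebra.

A \emph{net} in $H$ is a subset which meets every ball of some fixed radius. If
we cut a net into tiles, then the map sending a point to its tile jumps at
every boundary. The next lemma replaces this map by a slowly varying unit
vector, without losing any orthogonality. We prove it in
Appendix~\ref{app}.

\begin{lemma}\label{lem-berg}
Let $X$ be a net in an amenable group which is not locally finite, and let
$r\ge0$ and $\epsilon>0$. Then there are a partition $\cT$ of $X$ into tiles of
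uniformly bounded diameter, a map $j:X\to(\Z/2\Z)^m$ with $m\geq1$, and real
unit vectors $a_x\in\ell^2(\cT)$ such that
\begin{enumerate}
\item $\|a_x-a_{x'}\|\le\epsilon$ whenever $d(x,x')\le r$;
\item $\sup\{d(x,T):a_x(T)\ne0\}<\infty$; and
\item for each $i\in(\Z/2\Z)^m$, the family $(a_x)_{j(x)=i}$ is an orthonormal
basis for $\ell^2(\cT)$.
\end{enumerate}
\end{lemma}

When $\epsilon<1$, items (1) and (3) imply that
\begin{equation}\label{eq-distinct}
j(x)\ne j(x')\quad\text{whenever $0<d(x,x')\le r$.}
\end{equation}

\begin{prop}\label{prop-L}
Let $H$ be an infinite amenable group. Then there are invertible elements
$g_x\in C^*(L)\otimes D$, for $x\in H$, with the following properties.
\begin{enumerate}
\item The norms $\|g_x\|$ and $\|g_x^{-1}\|$ are bounded.
\item For each $r$, the set $\{g_x^*g_{x'}:d(x,x')\le r\}$ is precompact.
\item Let $\psi(l)$ be the matrix whose $(x,x')$ entry is the coefficient of
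$\lambda_l$ in $g_x^*g_{x'}$. Then $\psi(l)\in\cA(H,D)$, and
$\psi(l)=z^*\pi(l)z$ for a unitary representation $\pi$ of $L$ and a bounded
surjective operator $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Any two infinite countable locally finite groups are coarsely equivalent
\cite{bz}. So if $H$ is locally finite, there is a coarse equivalence
$f:H\to L$. Dividing $L$ by a large finite subgroup does not change its
isomorphism class, so we may assume that $f$ is surjective. Then we take
$g_x=\lambda_{f(x)}\otimes1$, let $\pi$ be the regular representation on
$\ell^2(L,\cL)$, and put $z(\delta_x\otimes v)=\delta_{f(x)}\otimes v$.

Now suppose that $H$ is not locally finite. We define nets $X_n$ inductively,
starting from $X_0=H$, $r_0=0$ and $\epsilon_0=1/4$. Apply Lemma~\ref{lem-berg}
to $X_n$, $r_n$ and $\epsilon_n$, obtaining labels
$j:X_n\to L_n:=(\Z/2\Z)^{m_n}$. Let $X_{n+1}$ contain one point from each tile.
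For $t\in X_n$ we view $a_t$ as a vector in $\ell^2(X_{n+1})$, and we choose
$R_n$ so that each $a_t$ is supported in $B_{R_n}(t)$. Put
\[
d_n=N_H(R_n),\qquad r_{n+1}=r_n+2R_n+1,\qquad
\epsilon_{n+1}=2^{-n-3}/(d_0\cdots d_n).
\]
To lighten the notation we treat the $X_n$ as disjoint sets.

Identify $L$ with $\bigoplus_{n\ge0}L_n$. Write $D=\bigotimes_{n\ge1}D_n$, where
$D_n$ is a matrix algebra containing anticommuting self-adjoint unitaries
indexed by $L_n$. For $t\in X_n$, put $u_t=\lambda_{j(t)}$, and if $n\geq1$ let
$\gamma_t\in D_n$ be the unitary indexed by $j(t)$. For $n\le N$ and $t\in X_n$,
define $g^N_t$ by downward induction on $n$:
\[
g^N_t=u_t\ \text{ if $n=N$},\qquad
g^N_t=u_t\sum_{s\in X_{n+1}}a_t(s)\gamma_s\,g^N_s\ \text{ if $n<N$}.
\]
Let $F^N_n$ be the kernel $(g^N_t)^*g^N_{t'}$ on $X_n$. For $s\in X_{n+1}$, the
element $g^N_s$ commutes with $D_{n+1}$. So $F^N_n=P_n(F^N_{n+1})$, where
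\begin{equation}\label{eq-P}
P_n(F)(t,t')=u_tu_{t'}\sum_{s,s'}a_t(s)a_{t'}(s')\,\gamma_s\gamma_{s'}\,F(s,s').
\end{equation}
Since $\|a_t\|_1^2\le d_n$, we have
\begin{equation}\label{eq-Pnorm}
\sup_{d(t,t')\le r}\|P_n(F)(t,t')\|\le d_n\sup_{d(s,s')\le r+2R_n}\|F(s,s')\|.
\end{equation}

Let $t,t'\in X_N$ with $d(t,t')\le r_N$. Then $g_t^{N+1}=u_tb_t$, where
$b_t=\sum_sa_t(s)\gamma_su_s$. By \eqref{eq-distinct} at level $N+1$, distinct
points $s$ in the union of the supports of $a_t$ and $a_{t'}$ have distinct
labels. So the corresponding $\gamma_su_s$ are anticommuting self-adjoint
unitaries. Hence $b_t$ and $b_{t'}$ are self-adjoint unitaries, and
$\|b_t-b_{t'}\|=\|a_t-a_{t'}\|\le\epsilon_N$. Thus
$\|F^{N+1}_N(t,t')-F^N_N(t,t')\|\le\epsilon_N$. Since
$r_N=N+2(R_0+\dots+R_{N-1})$, the estimate \eqref{eq-Pnorm} gives
\[
\|F^{N+1}_0(x,x')-F^N_0(x,x')\|\le2^{-N-2}\quad\text{whenever $d(x,x')\le N$.}
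\]
So $F^N_0$ converges to a kernel $F$, uniformly on each set
$\{d(x,x')\le r\}$, and $\|F^N_0(x,x)-1\|\le1/2$ for all $N$ and $x$.

For fixed $N$ the elements $g^N_x$ lie in one finite-dimensional algebra. They
are therefore invertible, and they and their inverses have norm at most
$\sqrt2$. The elements $F^N_0(e,e)^{-1/2}F^N_0(e,x)$ are obtained by multiplying
the $g^N_x$ on the left by a single unitary. They converge as $N\to\infty$, and
their limits $g_x$ satisfy (1) and $g_x^*g_{x'}=F(x,x')$. Item (2) holds
because each $F^N_0$ has precompact range.

For (3), Lemma~\ref{lem-berg}(3) shows that
\[
A_n(\delta_t\otimes v)=\delta_{j(t)}\otimes\sum_sa_t(s)\,\delta_s\otimes\gamma_sv
\]
defines a unitary
$A_n:\ell^2(X_n,\cL)\to\ell^2(L_n)\otimes\ell^2(X_{n+1},\cL)$. Given
$l=(l_n)\in L$, choose $N$ such that $l_n=0$ for $n\ge N$, and set
\[
\pi_N(l)=1,\qquad
\pi_n(l)=A_n^*\bigl(\lambda_{l_n}\otimes\pi_{n+1}(l)\bigr)A_n
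\quad\text{for $n<N$}.
\]
Then $\pi:=\pi_0$ does not depend on $N$, and is a unitary representation of
$L$. Each $\pi_n(l)$ has finite propagation and entries in
$D_{n+1}\otimes\dots\otimes D_N$, so $\pi(l)\in\cA(H,D)$.

Comparing this recursion with \eqref{eq-P}, we see that $\pi(l)_{x,x'}$ is the
coefficient of $\lambda_l$ in $P_0\cdots P_{N-1}(I)(x,x')$, where $I$ is the
identity matrix on $X_N$. If $d(x,x')\le N$, this expression involves only the
entries $I(s,s')$ with $d(s,s')\le r_N$. By \eqref{eq-distinct}, each such entry
is the coefficient of $\lambda_0$ in $F^N_N(s,s')=\lambda_{j(s)+j(s')}$. Since
$l_N=0$, it follows that $\pi(l)_{x,x'}$ is the coefficient of $\lambda_l$ in
$F^N_0(x,x')$ for all large $N$. Thus $\psi=\pi$, and we can take $z=1$.
\end{proof}

\begin{thm}\label{thm-amenable}
Let $H$ be an infinite amenable group, such as $\Z$. The following are
equivalent for a countable group $K$.
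\begin{enumerate}
\item $K$ is infinite and amenable.
\item There is a tracial coupling of $H$ and $K$.
\item There is a coupling of $H$ and $K$ by inner actions on a simple AF
algebra.
\end{enumerate}
\end{thm}

\begin{proof}
A simple AF algebra has a nonzero densely defined lower semicontinuous trace,
and inner actions preserve it. So (3) implies (2), and (2) implies (1) by
Proposition~\ref{prop-inv}.

Assume (1). Let $(g_x)_{x\in H}$ and $(g'_y)_{y\in K}$ be given by
Proposition~\ref{prop-L}, and let $\psi$, $\pi$ and $z$ be the data for $H$.
Integrating against normalized Haar measure, define
\[
\Phi\bigl((x,y),(x',y')\bigr)
=\int_{\widehat L}(g_x^*g_{x'})(\chi)\otimes(g_y'^*g'_{y'})(\chi)\,d\chi
\ \in D\otimes D .
\]
We claim that $\Phi$ is a coupling kernel. Its diagonal entries are bounded
below by Proposition~\ref{prop-L}(1). The map $\psi$ extends to a completely
positive map $z^*\pi(\cdot)z$ from $C^*(L)$ to $\cA(H,D)$. For
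$b\in C^*(L)\otimes D$, the $(x,x')$ entry of $(\psi\otimes\id)(b)$ is
$\int(g_x^*g_{x'})(\chi)\otimes b(\chi)\,d\chi$; it suffices to check this for
$b=\lambda_l\otimes d$, where it holds because $l=-l$. Hence
\[
\Phi^{y,y'}=(\psi\otimes\id)(g_y'^*g'_{y'})=Q_y^*Q_{y'},
\quad\text{where}\quad Q_y=(\pi\otimes\id)(g'_y)\,(z\otimes1).
\]
By Proposition~\ref{prop-L}(2), the blocks $\Phi^{y,y'}$ with $d(y,y')\le r$
form a precompact subset of $\cA(H,D)\otimes D$. So the corresponding strip
lies in $\cA(H\times K,D\otimes D)$. Let $\xi_{x,y}$ be the $x$th column of
$Q_y$. These operators factor $\Phi$, and
$\sum_x\xi_{x,y}\xi_{x,y}^*=Q_yQ_y^*$ is bounded below, uniformly in $y$. In
particular, this factorization is minimal.

Interchanging $H$ and $K$ deals with the other strips, and gives a second
minimal factorization, for which the sums over $y$ are uniformly bounded
below. Minimal factorizations of a positive definite kernel are unitarily
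equivalent, and the claim follows.

Now let $\Omega$ be given by Proposition~\ref{prop-kernel}, and let
$\Omega_0\subset\Omega$ be a minimal closed invariant set. Since $G=H\times K$
is amenable, $\Omega_0$ carries an invariant probability measure, which has
full support. So the quotient $(C(\Omega_0)\rtimes G)\otimes D\otimes D$ of $B$
is separable and nuclear, and has a faithful tracial state. It satisfies the
UCT by \cite{tu}. Schafhauser proved that a separable exact $C^*$-algebra
which satisfies the UCT and has a faithful amenable trace admits a
trace-preserving embedding in a simple unital AF algebra $B'$
\cite[Theorem~A]{sch}. Traces on nuclear algebras are amenable, and the
embedding is unital because the trace on $B'$ is faithful.
Proposition~\ref{prop-kernel} now gives a coupling by inner actions on a
separable algebra which is Morita equivalent to $B'$, and hence is simple and
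AF.
\end{proof}

\begin{remark}\label{rem-final}
We return to the question of underlying spaces. In
Theorem~\ref{thm-exact}(3), the map $\delta_h\mapsto\tau_h(p)$ extends to a
nondegenerate equivariant homomorphism $c_0(H)\to C$. So $\tau$ on its own has
an underlying free and proper space, and so does $\sigma$.

Suppose, though, that the generalized fixed-point algebras of a coupling both
arise as in \cite[\S4]{hrw}. That is, they are defined by the subalgebra
$\theta(C_c(P))C\theta(C_c(P))$, where $\theta:C_0(P)\to M(C)$ is nondegenerate
and equivariant for commuting proper actions of $H$ and $K$ on $P$. We may
assume that $\theta$ is injective, by passing to a closed invariant subset of
$P$. The element $c$ in \eqref{eq-frame} is then dominated by $\theta(f)$ for
some $f\ge0$ in $C_c(P)$. So the $H$-translates of the support of $f$ cover
$P$, and so do the $K$-translates. By Gromov's criterion, $H$ and $K$ are
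coarsely equivalent. Thus, for example, our couplings of $\Z$ with $\Z^2$,
with a free group of rank two, or with $SL_3(\Z)$ do not come from any space.

Finally, we note the limits of these results. We have treated only discrete
groups. Also, by Proposition~\ref{prop-inv}(4), both theorems become false if
the common subalgebra $C_0$ is required to satisfy Rieffel's integrability
condition, since there are amenable groups of exponential growth. We do not
know exactly which groups can be coupled with $\Z$ under that condition.
\end{remark}

\appendix

\section{The Proof of Lemma~\ref{lem-berg}}\label{app}

Let $X$ be a net in an amenable group $H$ which is not locally finite. For
$A\subset X$, let $\partial_RA$ be the set of $x\in X$ such that the ball
$B_R(x)$ in $X$ meets both $A$ and $X\setminus A$. We first need tiles which all
have the same size.

\begin{lemma}\label{lem-tile}
For all $R,\eta>0$ there are $M=2^m\ge2$ and a partition of $X$ into sets $T$
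of uniformly bounded diameter such that $|T|=M$ and $|\partial_RT|\le\eta M$.
\end{lemma}

\begin{proof}
For every finite $F\subset H$ and $\epsilon>0$, the group $H$ is partitioned by
translates of finitely many $(F,\epsilon)$-invariant finite sets \cite{dhz}.
After inverting, we may take left translates of right-invariant sets, and
these have uniformly bounded diameter. The net $X$ contains a fixed proportion
of every sufficiently right-invariant set. So intersecting with $X$ gives a
partition of $X$ into pieces $S$ of uniformly bounded diameter with
$|\partial_RS|\le\eta|S|/2$. Let $s$ bound their sizes.

Since $H$ has an infinite finitely generated subgroup, there exists $r_0$ such
that the graph which joins pieces at distance at most $r_0$ has only infinite
components. The vertices of an infinite, connected, locally finite graph can
be partitioned into two-sided infinite sequences of distinct vertices, with
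consecutive terms at distance at most $3$. This is due to Carrasco-Vargas
\cite{cv}, extending work of Seward \cite{sew}. Along each such sequence, list
the points of $X$ one piece at a time, and cut the list into consecutive blocks
$T$ of length $M$.

The blocks have uniformly bounded diameter. Each consists of whole pieces and
parts of at most two more. Thus $|\partial_RT|\le\eta M/2+2sN_X(R)$, and any
sufficiently large power $M$ of $2$ will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-berg}]
By pushing translates of a F{\o}lner set to $X$ with a nearest-point map, we
find $R\ge r$ and probability measures $\mu_x$ on $B_R(x)$ such that
$\|\mu_x-\mu_{x'}\|_1\le\epsilon^2$ for $d(x,x')\le r$. Fix integers
$N\ge\max\{2,N_X(R)\}$ and $n\ge\pi/(2\epsilon)$. Choose $R_0$ so that all balls
of radius $R_0$ in $X$ have at least $N^n$ points, and put
$R_1=R_0+(n+1)r+R$. Choose $\eta>0$ with
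\begin{equation}\label{eq-eta}
\eta N^{n+1}<1\quad\text{and}\quad\eta N_X(2R_1)\le1-\eta .
\end{equation}
Let $\cT$ and $M=2^m$ be given by Lemma~\ref{lem-tile} for $R_1$ and $\eta$, and
write $T(x)$ for the tile containing $x$.

The unit vectors $a^0_x(T)=\mu_x(T)^{1/2}$ satisfy (1) and (2), and we shall
modify them deep inside the tiles to obtain (3). Let $\Sigma_x$ be the set of
tiles which meet $B_R(x)$, so that $|\Sigma_x|\le N$. Call $x$ a \emph{boundary
point} if $|\Sigma_x|\ge2$. At all other points we have $a^0_x=\delta_{T(x)}$.
For a boundary point $x$, the angle between $\delta_{T(x)}$ and $a^0_x$ is at
most $\pi/2$. So there is a real rotation $O_x$ of $\ell^2(\Sigma_x)$ with
$\|O_x-1\|\le\epsilon$ and $O_x^n\delta_{T(x)}=a^0_x$.

Consider the pairs $(x,T)$ in which $x$ is a boundary point and $T\in\Sigma_x$.
Such an $x$ lies in $\partial_RT$, so each tile occurs in at most $\eta M$
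pairs. The set $T\setminus\partial_{R_1}T$ has at least $(1-\eta)M$ points. By
\eqref{eq-eta}, it contains at least $\eta M$ points whose mutual distances
exceed $2R_1$. We can therefore assign centres $c=c(x,T)$ to the pairs so that
the balls $B_{R_1}(c)$ are disjoint and $B_{R_1}(c(x,T))\subset T$.

For each pair, we choose sets $A_n\subset\dots\subset A_1\subset B_{R_0+nr}(c)$
such that $A_i$ contains the $r$-neighbourhood of $A_{i+1}$, and
\[
|A_i|=\begin{cases}N^{n-i}&\text{if $T\ne T(x)$,}\\
N^{n-i}-1&\text{if $T=T(x)$.}\end{cases}
\]
To do this, start with $A_n=\{c\}$ or $A_n=\emptyset$. The $r$-neighbourhood of
$A_{i+1}$ has at most $N|A_{i+1}|$ points, which does not exceed the size
prescribed for $A_i$, and we make up the difference with points of
$B_{R_0}(c)$. The function $f_{x,T}=\sum_i1_{A_i}$ then satisfies
$|f_{x,T}(y)-f_{x,T}(y')|\le1$ for $d(y,y')\le r$. Define
\[
a_y=O_x^{f_{x,T}(y)}\delta_T\ \text{ if $f_{x,T}(y)>0$ for some pair},\qquad
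a_y=a^0_y\ \text{ otherwise}.
\]
The $r$-neighbourhoods of the supports of the $f_{x,T}$ are disjoint and
contain no boundary points. So the first formula holds throughout the
$r$-neighbourhood of the support of $f_{x,T}$, and (1) follows. Item (2) holds
because the tiles have bounded diameter.

It remains to define the labels. Fix a boundary point $x$ and $1\le i\le n$. The
level sets $\{f_{x,T}=i\}$ have the same size for all $T\in\Sigma_x$, provided
that we count $x$ itself as the level set $\{f_{x,T(x)}=n\}$. So we can divide
their union into \emph{packets}, each containing one point from every tile in
$\Sigma_x$. The vectors attached to such a packet are the $O_x^i\delta_T$ for
$T\in\Sigma_x$, and these form an orthonormal basis for $\ell^2(\Sigma_x)$.
Every point $y$ which lies in no packet has $a_y=\delta_{T(y)}$.

Each packet meets at most $N$ tiles, and each tile meets at most $\eta MN^n$
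packets. By \eqref{eq-eta}, each packet therefore shares a tile with fewer than
$M$ others. So we can label the packets one at a time by elements of
$(\Z/2\Z)^m$, in such a way that packets which share a tile have different
labels. Give each point of a packet the label of that packet. In each tile,
distribute the unused labels bijectively among the remaining points; this is
possible because $|T|=M$. This defines $j$.

Every label now occurs exactly once in every tile. So the packets and the
remaining points with a given label determine a partition of $\cT$, and their
vectors form an orthonormal basis for each part. This proves (3).
\end{proof}

\end{document}
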